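# Monadic Definability of Regular Cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ordinal is called definable if it is the only ordinal satisfying some sentence of the monadic second order language of order. Neeman reduced the problem of which ordinals are definable to the case of regular cardinals. We prove that the definability of the first inaccessible cardinal, and that of $\aleph_{\omega^2+1}$, is independent of ZFC + GCH. There is a cofinality preserving extension of $L$ in which every monadic sentence changes its truth value only finitely often along the class of successors of singular cardinals and non-Mahlo inaccessibles. On the other hand, any single cardinal of this class can be made definable by forcing over $L$.

## 1. Introduction

Monadic logic allows quantification over the elements of a structure and over sets of elements. An ordinal $\alpha$ is *definable* if some monadic sentence of the language $\{<\}$ holds in $\alpha$ and in no other ordinal. By the composition theorem of [Sh75], it is equivalent to ask for a monadic formula that singles out $\alpha$ in $(\mathrm{ON},<)$. The least ordinal satisfying a given sentence is always definable. The language can express that a set is club or stationary, that a point has cofinality $\omega_n$, and that a point belongs to the trace
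$$\mathrm{Tr}(X)=\{\alpha : \mathrm{cf}\,\alpha>\omega \text{ and } X\cap\alpha \text{ is stationary in }\alpha\}.$$
"Almost all" will always refer to the club filter.

Each $\omega_n$ is definable [Sh75]. Neeman proved that no singular cardinal is definable [Ne08a], and he described the definable ordinals in terms of the definable regular cardinals [Ne08b]. This leaves the problem of which regular cardinals above $\aleph_\omega$ are definable.

The known results on this problem are positive, and they come from stationary reflection. In $L$ the first weakly compact cardinal is definable (see [Sh75]). In Magidor's model [Ma82], obtained from infinitely many supercompact cardinals, $\aleph_{\omega+1}$ is the first regular uncountable cardinal all of whose stationary subsets reflect, and so it is definable. Forcing has also been used to make the theory of $\omega_2$ complicated [GMS83], [LS92]. In the other direction, only countably many cardinals can be definable, but this says nothing about a particular one. As far as we know, it was open whether the first inaccessible, or any other specified regular cardinal, can be undefinable.

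Let $\mathcal F$ be the class consisting of the successors of singular cardinals and of the inaccessible cardinals that are not Mahlo. Sections 2 and 3 prove the following.

**Theorem 1.** *Assume $V=L$. There is a class generic extension preserving cofinalities, GCH and Mahlo cardinals, in which for every monadic sentence $\varphi$ there is a finite set $\Theta_\varphi$ of regular cardinals such that for all $\lambda,\lambda'\in\mathcal F$*
$$\Theta_\varphi\cap\lambda=\Theta_\varphi\cap\lambda'\quad\Longrightarrow\quad(\lambda\models\varphi\iff\lambda'\models\varphi).$$
*In this model no non-Mahlo inaccessible is definable, and neither is $\mu^+$ for any singular limit $\mu$ of singular cardinals.*

Section 4 shows that the opposite behaviour can be forced as well, with no large cardinal hypothesis.

**Theorem 2.** *Assume $V=L$ and let $\lambda\in\mathcal F$. There is a generic extension preserving cofinalities and GCH in which $\lambda$ is definable.*

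**Corollary.** *If ZFC is consistent, then ZFC + GCH does not decide whether $\aleph_{\omega^2+1}$ is definable. If an inaccessible cardinal is consistent, then ZFC + GCH + "there is an inaccessible" does not decide whether the first inaccessible is definable.*

The proof of Theorem 1 is an elimination of quantifiers. We force so that every monadic sentence about $\lambda\in\mathcal F$ is equivalent to a Boolean combination of statements saying that some local constraint can be satisfied almost everywhere. Each of these statements depends only on the regular cardinals below $\lambda$, taken one at a time. We do not decide whether $\aleph_{\omega+1}$ can be undefinable; the last remark of the paper explains the obstacle.

## 2. The forcing construction

In this section GCH holds and $\lambda\in\mathcal F$. Thus $\theta^{+n}<\lambda$ for all regular $\theta<\lambda$ and all $n<\omega$.

### Ladders and charts

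Let $\mathrm{Lim}$ be the set of nonzero limit ordinals below $\lambda$. For $\alpha\in\mathrm{Lim}$ put $\chi(\alpha)=0$ if $\mathrm{cf}\,\alpha=\omega$, and $\chi(\alpha)=1$ otherwise. By $\mathrm{acc}(E)$ we mean the set of accumulation points of $E$ below $\sup E$. A set of ordinals is *compact* if it is closed and has a largest element, its *top*. A *ladder* is a compact subset of $\mathrm{Lim}$ in which every point $\beta$ with $\chi(\beta)=1$ is an accumulation point.

A *ladder system* on $A\subseteq\mathrm{Lim}$ is a sequence $D=\langle D_\alpha:\alpha\in A\rangle$ such that $D_\alpha\subseteq A$ is a ladder with top $\alpha$, and $D_\beta=D_\alpha\cap(\beta+1)$ for $\beta\in D_\alpha$. If $D,D'$ are ladder systems on $A,A'$, then the sets $D_\alpha\cap D'_\alpha$ form a ladder system $D\cap D'$ on $A\cap A'$. If $E$ is club, the sets $\mathrm{acc}(E)\cap(\alpha+1)$ form a ladder system on $\mathrm{acc}(E)$. By intersecting with it, any ladder system can be *restricted to* $\mathrm{acc}(E)$.

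**Definition.** A *chart* on $\lambda$ consists of a ladder system $D^*$ on $\mathrm{Lim}$ and of regular uncountable cardinals $\theta(\alpha)<\lambda$, for $\alpha\in\mathrm{Lim}$, such that $\theta$ is constant on each $D^*_\alpha$ and $\mathrm{otp}\,D^*_\alpha\le\theta(\alpha)+1$.

We use Jensen's global square principle ([Je72], [De84]). It provides for each singular limit ordinal $\alpha$ a club $C_\alpha\subseteq\alpha$ of order type less than $\alpha$, such that every $\beta\in\mathrm{acc}(C_\alpha)$ is singular and satisfies $C_\beta=C_\alpha\cap\beta$. It holds in $L$ and persists to extensions that preserve cofinalities.

**Lemma 2.1.** *Assume global square, and let $\Theta$ be a finite set of regular uncountable cardinals below $\lambda$. There is a chart such that $\{\alpha:\mathrm{cf}\,\alpha=\theta(\alpha)=\kappa\}$ is stationary for each $\kappa\in\Theta$.*

*Proof.* Choose a club $E\subseteq\mathrm{Lim}$ of singular ordinals such that

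* each point of $E$ of uncountable cofinality is in $\mathrm{acc}(E)$;
* $|\min(E\setminus\alpha)|^+<\lambda$ for each $\alpha\in\mathrm{Lim}\setminus E$.

If $\lambda$ is inaccessible, take the accumulation points of a club of singular cardinals. If $\lambda=\mu^+$, take $\{\mu_i:i<\mathrm{cf}\,\mu\}\cup(\mathrm{Lim}\setminus\mu)$. Here the $\mu_i$ form a continuous increasing cofinal sequence in $\mu$, starting above $\mathrm{cf}\,\mu$, whose isolated terms have cofinality $\omega$.

For $\alpha\in E$ let $o(\alpha)=\mathrm{otp}\,C_\alpha$. Iterating $o$, we leave $E$ after finitely many steps, at an ordinal $\xi(\alpha)<\alpha$ of the same cofinality as $\alpha$. For $\kappa\in\Theta$, Fodor's lemma gives $\xi_\kappa\notin E$ such that $\xi(\alpha)=\xi_\kappa$ for stationarily many $\alpha$ of cofinality $\kappa$. Choose ladders $A_\kappa$ with top $\xi_\kappa$ and order type $\kappa+1$, disjoint from $E$ and from each other. Let $E^+=E\cup\bigcup_\kappa A_\kappa$. Define the chart by recursion.

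1. If $\alpha\in A_\kappa$, put $\theta(\alpha)=\kappa$ and $D^*_\alpha=A_\kappa\cap(\alpha+1)$.
2. If $\alpha\notin E^+$, put $\theta(\alpha)=|\min(E\setminus\alpha)|^+$ and $D^*_\alpha=\mathrm{Lim}\cap(\sup(E^+\cap\alpha),\alpha]$.
3. If $\alpha\in E$, let $\pi_\alpha:o(\alpha)+1\to C_\alpha\cup\{\alpha\}$ be the increasing enumeration. Put $\theta(\alpha)=\theta(o(\alpha))$ and $D^*_\alpha=E\cap\pi_\alpha[D^*_{o(\alpha)}]$.

The requirements are clear in the first two cases. In the third, let $\beta=\pi_\alpha(\eta)\in D^*_\alpha$. Then $\eta$ is a limit ordinal, so $o(\beta)=\eta$ and $\pi_\beta\subseteq\pi_\alpha$. Hence $\theta(\beta)=\theta(\alpha)$ and $D^*_\beta=D^*_\alpha\cap(\beta+1)$. If $\mathrm{cf}\,\beta>\omega$, then $D^*_\alpha\cap\beta$ is the intersection of two clubs of $\beta$. So we have a chart, and $\theta(\alpha)=\theta(\xi(\alpha))$ for $\alpha\in E$. ∎

### Constraints

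A *line* is a function with compact domain. We identify two lines that differ by an order isomorphism of their domains. A *subline* is a restriction to a compact subset. The letters $P,P'$ denote nonempty finite sets of colours.

**Definition.** A *constraint* $K$ over $P$ assigns to each regular uncountable $\theta$ a nonempty alphabet $W^K_\theta\in H(\theta^{+\omega})$ and a set $K_\theta$ of lines, closed under sublines. These lines have order type at most $\theta+1$ and values in $2\times P\times W^K_\theta$.

Fix a chart. Let $A\subseteq\mathrm{Lim}$, and let $c$ be a colouring with values in $P$ that is defined on $A$. A *$K$-solution for $c$ on $A$* is a pair $(D,w)$ such that $D$ is a ladder system on $A$ and, for all $\alpha\in A$,
$$D_\alpha\subseteq D^*_\alpha,\qquad w(\alpha)\in W^K_{\theta(\alpha)},\qquad(\chi,c,w)\restriction D_\alpha\in K_{\theta(\alpha)}.$$
We call $c$ *$K$-solvable* if it has a $K$-solution on some club.

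A solution remains a solution when $D$ is intersected with any other ladder system. In particular, solvability depends on $c$ only modulo the club filter. Only the part of $K$ below $\lambda$ matters at $\lambda$, and this part is an element of $H(\lambda^+)$.

Let $K,N$ be constraints over $P\times P'$. We define a constraint $M=[K\to N]$ over $P$. It is modelled on the exponential of relational structures [Lo67], but its letters are pieces of a strategy that turns $K$-solutions into $N$-solutions.

Fix $\theta$. A *history* is a function from a compact subset of $\theta+1$ into $P'\times W^K_\theta$. The letters of $W^M_\theta$ are the pairs $(\zeta,f)$, where $\zeta\le\theta$ and $f$ maps the set of histories into $W^N_\theta\times\mathcal P(\theta+1)$. By GCH this alphabet is in $H(\theta^{+\omega})$. The set $M_\theta$ consists of the lines
$$\langle(\chi_i,c_i,(i,f_i)):i\in X\rangle,\qquad X\subseteq\theta+1\text{ compact},$$
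that satisfy the following condition. In it, a *ladder of the line* means a compact $Y\subseteq X$ in which each $i$ with $\chi_i=1$ is an accumulation point.

> $(*)$ Let $Y$ be a ladder of the line, and let $h=\langle(d_i,w_i):i\in Y\rangle$ be a history with $\langle(\chi_i,(c_i,d_i),w_i):i\in Y\rangle\in K_\theta$. Put $(e_i,Z_i)=f_i(h\restriction(i+1))$. Then for each $i\in Y$ the set $Z_i\subseteq Y$ is a ladder of the line with top $i$, we have $Z_j=Z_i\cap(j+1)$ for $j\in Z_i$, and $\langle(\chi_j,(c_j,d_j),e_j):j\in Z_i\rangle\in N_\theta$.

Clearly $M_\theta$ is closed under sublines. Its definition does not mention $\lambda$ or the chart.

**Lemma 2.2.** *If $c$ has a $[K\to N]$-solution on $A$ and $(c,d)$ has a $K$-solution on $U$, then $(c,d)$ has an $N$-solution on $A\cap U$.*

*Proof.* Let the two solutions be $(D,\langle(\zeta(\alpha),f_\alpha)\rangle)$ and $(D',w)$. For $\alpha\in A\cap U$ let $Y_\alpha=D_\alpha\cap D'_\alpha$. The function $\zeta$ maps $D_\alpha$ isomorphically onto a compact set. So $\zeta(\beta)\mapsto(d(\beta),w(\beta))$, for $\beta\in Y_\alpha$, is a history $h_\alpha$. It satisfies the hypothesis of $(*)$ for the line at $\alpha$, since $K$ is closed under sublines. Moreover $h_\beta=h_\alpha\restriction(\zeta(\beta)+1)$ for $\beta\in Y_\alpha$.

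Put $(e(\alpha),Z_\alpha)=f_\alpha(h_\alpha)$ and $D''_\alpha=\{\beta\in Y_\alpha:\zeta(\beta)\in Z_\alpha\}$. The conclusion of $(*)$ says that $(D'',e)$ is an $N$-solution. ∎

### Generic solutions

We now force a converse to Lemma 2.2. Say that a set $U$ *splits* a ladder system if each of its ladders is contained in $U$ or disjoint from $U$.

Fix a chart, a colouring $c:\lambda\to P$ and a constraint $K$ over $P\times P'$. The forcing $\mathbb Q(K,c)$ is a relative of the usual forcing for adding a nonreflecting stationary set. Apart from the empty condition, its conditions are the tuples $(\delta,D,U,d,w)$ such that

* $\delta\in\mathrm{Lim}$ (the *height*), and $D$ is a ladder system on $\mathrm{Lim}\cap(\delta+1)$;
* $U\subseteq\mathrm{Lim}\cap(\delta+1)$ splits $D$, and $d:U\to P'$;
* $(D\restriction U,w)$ is a $K$-solution for $(c,d)$ on $U$.

The order is end extension. Note that $\mathbb Q(K,c)\subseteq H(\lambda)$.

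A condition of height $\delta$ extends to any larger height: put each new $\alpha$ outside $U$ and give it the ladder $\mathrm{Lim}\cap(\delta,\alpha]$. A strictly descending $\omega$-sequence has a *canonical lower bound*: take the union, and add its supremum $\beta$ outside $U$ with ladder $\{\beta\}$.

The forcing is $\lambda$-strategically closed, that is, the player who moves at even and limit stages can continue for $\lambda$ moves. At a successor stage she raises the height by $\omega$, and at a limit stage she takes the union and adds its supremum. In both cases she puts the new top outside $U$, and gives it as a ladder the set of heights of her own moves so far, including this one. In particular no sequences of ordinals of length less than $\lambda$ are added.

**Lemma 2.3.** *Suppose that some $q_0\in\mathbb Q(K,c)$ forces that $(c,\dot d)$ has an $N$-solution on $\dot U\cap\dot C$ for a club $\dot C$, where $\dot U,\dot d$ are the generic objects. Then $c$ is $[K\to N]$-solvable in the ground model.*

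*Proof.* Let $(\dot Z,\dot e)$ name the solution. For $q\le q_0$ and $\gamma<\lambda$ fix $q^{[\gamma]}\le q$ that forces some ordinal between $\gamma$ and its own height into $\dot C$. For each $\beta$ of cofinality $\omega$ fix a cofinal sequence $\langle\gamma^\beta_n:n<\omega\rangle$.

A *sample at $\beta$* is a function $h=(d,w):Y\to P'\times W^K_{\theta(\beta)}$, where $Y\subseteq D^*_\beta$ is a ladder with top $\beta$ and $(\chi,(c,d),w)\restriction Y\in K_{\theta(\beta)}$. There are fewer than $\lambda$ samples at each $\beta$.

By recursion on $\beta$ we attach a condition $q_h$ to some of the samples $h$ at $\beta$. First form a sequence of conditions.

* If $\beta$ is an accumulation point of $Y$, take $\langle q_{h\restriction(\gamma+1)}:\gamma\in Y\cap\beta\rangle$.
* Otherwise $\mathrm{cf}\,\beta=\omega$. Let $p_0=q_{h\restriction(\gamma+1)}$ where $\gamma=\max(Y\cap\beta)$, or $p_0=q_0$ if $Y=\{\beta\}$. Take $\langle p_n:n<\omega\rangle$, where $p_{n+1}=p_n^{[\gamma^\beta_n]}$.

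If some term is undefined or has height at least $\beta$, leave $q_h$ undefined. Otherwise the sequence is descending and its heights converge to $\beta$. Take its union and add $\beta$ to $U$, with ladder $Y$ and values $h(\beta)$. By induction, each $\gamma\in Y\cap\beta$ is already in $U$, with ladder $Y\cap(\gamma+1)$ and values $h(\gamma)$. Hence the result is a condition. It forces unboundedly many ordinals below $\beta$ into $\dot C$, so it forces $\beta\in\dot U\cap\dot C$. Let $q_h$ be an extension of it that decides $\dot e(\beta)$ and $\dot Z_\beta$, say as $e_h$ and $Z_h$. Observe that $q_h\le q_{h\restriction(\gamma+1)}$ for all $\gamma\in Y$.

Let $E$ be the set of $\varepsilon\in\mathrm{Lim}$ with the following property. Whenever we start from $q_0$, or from a defined $q_h$ with $h$ a sample at some $\beta<\varepsilon$, and apply finitely many operations $q\mapsto q^{[\gamma]}$ with $\gamma<\varepsilon$, the resulting condition has height less than $\varepsilon$. The set $E$ is club. By induction, $q_h$ is defined for every sample whose domain is contained in $E$.

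Let $D$ be the restriction of $D^*$ to $A=\mathrm{acc}(E)$, and let $\zeta(\alpha)=\mathrm{otp}(D_\alpha\cap\alpha)$. Then $\zeta$ maps $D_\alpha$ isomorphically onto $\zeta(\alpha)+1\subseteq\theta(\alpha)+1$. If $h$ is a sample at $\alpha\in A$ with domain $Y\subseteq D_\alpha$, let $\bar h$ be the history obtained by transporting $h$ along $\zeta$, and put
$$f_\alpha(\bar h)=(e_h,\ \zeta[Z_h\cap Y]).$$
On other histories let $f_\alpha$ be arbitrary.

We verify $(*)$ for the line at $\alpha\in A$. A history satisfying the hypothesis of $(*)$ has the form $\bar h$, for a sample $h$ with domain $Y\subseteq D_\alpha$. The single condition $q_h$ extends all the $q_{h\restriction(\gamma+1)}$ for $\gamma\in Y$. It therefore forces that $(\dot d,\dot w)$ agrees with $h$ on $Y$, and that $\dot e(\gamma)=e_{h\restriction(\gamma+1)}$ and $\dot Z_\gamma=Z_{h\restriction(\gamma+1)}$ for $\gamma\in Y$. It also forces that $(\dot Z,\dot e)$ is an $N$-solution. Hence the sets $Z_{h\restriction(\gamma+1)}\cap Y$ form a ladder system on $Y$. The lines along these sets are forced to be sublines of members of $N_{\theta(\alpha)}$, so they belong to $N_{\theta(\alpha)}$. This is the conclusion of $(*)$.

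Thus $D$ and the letters $(\zeta(\alpha),f_\alpha)$ form a $[K\to N]$-solution on $A$. ∎

**Definition.** $J(\lambda)$ is the following statement. For every chart, every $c:\lambda\to P$, and all constraints $K,N^1,\dots,N^m$ over $P\times P'$, there are a ladder system $D$ on $\mathrm{Lim}$, a set $U$ splitting $D$, a colouring $d:U\to P'$ and a function $w$ such that

1. $(D\restriction U,w)$ is a $K$-solution for $(c,d)$ on $U$;
2. for each $j$, if $(c,d)$ has an $N^j$-solution on $U\cap C$ for some club $C$, then $c$ is $[K\to N^j]$-solvable.

**Proposition 2.4.** *There is a $\lambda$-strategically closed, $\lambda^+$-c.c. forcing of size $\lambda^+$ that forces $J(\lambda)$.*

*Proof.* Let $\mathbb R$ be an iteration of length $\lambda^+$, with supports of size less than $\lambda$, of forcings of the form $\mathbb Q(K,c)$. The strategies can be followed coordinatewise. So $\mathbb R$ is $\lambda$-strategically closed, and so is each tail of $\mathbb R$ in the corresponding intermediate model. In particular $H(\lambda)$ does not change.

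Given a condition $p_0$, choose a descending sequence $\langle p_n:n<\omega\rangle$ in which $p_{n+1}$ decides all coordinates of $p_n$. Taking canonical lower bounds coordinatewise shows that the conditions consisting of check names for elements of $H(\lambda)$ are dense. We restrict $\mathbb R$ to them. Since $\lambda^{<\lambda}=\lambda$, each proper initial segment of $\mathbb R$ has size at most $\lambda$, and the $\Delta$-system lemma gives the $\lambda^+$-c.c.

Every element of $H(\lambda^+)$ of the final model thus appears at an intermediate stage. By bookkeeping we arrange that for every chart and all $c,K,N^1,\dots,N^m$, the forcing $\mathbb Q(K,c)$ is used at some stage $i$ at which all these objects are present. Let $D,U,d,w$ be the generic objects added at stage $i$. Clause 1 is clear.

Suppose that in the final model $(c,d)$ has an $N^j$-solution on $U\cap C$. Work in the model obtained just after stage $i$, and take a condition of the tail forcing this. Play the game of length $\lambda$ below it, deciding longer and longer initial segments of the club and of the solution, and forcing larger and larger ordinals into the club. The decided values form a club $C'$ and an $N^j$-solution on $U\cap C'$, because each requirement on a solution concerns a bounded set of ordinals. By Lemma 2.3, $c$ is $[K\to N^j]$-solvable before stage $i$. Solutions remain solutions in the final model, which proves clause 2. ∎

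**Lemma 2.5.** *Let $\mathbb P$ be an Easton support iteration over a model of GCH. Suppose that at each regular $\kappa\ge\omega_2$ it uses the trivial forcing, or adds one Cohen subset of $\kappa$, or (if $\kappa\in\mathcal F$) uses the forcing of Proposition 2.4. Then $\mathbb P$ preserves cofinalities and GCH, and the stages after $\kappa$ do not change $H(\kappa^+)$. A Mahlo cardinal at which the forcing is trivial remains Mahlo.*

*Proof.* This is the standard analysis of such iterations (see [Cu10]), carried out by induction on the length. For regular $\kappa$, the part $\mathbb P_\kappa$ below $\kappa$ has a dense subset of size at most $\kappa$. So $\mathbb P_{\kappa+1}$ is $\kappa^+$-c.c. and has a dense subset of size at most $\kappa^+$. The remainder is forced to be $\kappa^+$-strategically closed. Hence every $\kappa$-sequence of ordinals is added by $\mathbb P_{\kappa+1}$. It follows that no larger regular cardinal acquires cofinality $\kappa$, and that $\nu^\kappa$ keeps its value for all $\nu\ge\kappa$. This gives the preservation of cofinalities and of GCH. If $\kappa$ is Mahlo, then $\mathbb P_\kappa$ is $\kappa$-c.c. ∎

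## 3. Monadic theories of regular cardinals

### Elimination of quantifiers

We consider properties of colourings $c:\lambda\to P$, where $\lambda$ varies over the regular uncountable cardinals. Such a property is *local* if it has the form
$$\text{for almost all }\alpha<\lambda,\quad\Lambda(\mathrm{cf}\,\alpha,\ c\circ\pi_\alpha,\ c(\alpha)).$$
Here $\pi_\alpha:\mathrm{cf}\,\alpha\to\alpha$ is increasing, continuous and cofinal, and $\Lambda$ is a condition that does not depend on $\lambda$. We require that $\Lambda$ ignore its second argument when $\mathrm{cf}\,\alpha=\omega$, and depend on it only modulo the club filter when $\mathrm{cf}\,\alpha>\omega$.

The *club properties* are generated from the local ones by Boolean combinations and by existential quantification over colourings with finitely many colours. Dummy colours are allowed throughout.

**Proposition 3.1.** *Assume GCH. Every club property of $c$ is equivalent to a Boolean combination of finitely many statements "$c$ is $K$-solvable". The same combination works for all $\lambda\in\mathcal F$ satisfying $J(\lambda)$ and for all charts on $\lambda$.*

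*Proof.* For a local property, use a one-letter alphabet. Let $K_\theta$ consist of the lines in which $\Lambda$ holds

* at each point with $\chi_i=0$, evaluated with first argument $\omega$;
* at each point with $\chi_i=1$ that is an accumulation point of uncountable cofinality, evaluated along the line.

These sets are closed under sublines. If $\Lambda$ holds on a club $E$, then the restriction of $D^*$ to $\mathrm{acc}(E)$ gives a solution. Conversely, a solution on $A$ shows that $\Lambda$ holds at each point of $A$.

A finite conjunction of solvability statements is again a solvability statement: take the product of the alphabets and intersect the ladder systems. The statement that $(c,d)$ is $K$-solvable for some $d$ is also one, since $d$ can be made part of the letters. Using disjunctive normal form, it remains to prove that the following are equivalent.

(a) There is $d$ such that $(c,d)$ is $K$-solvable and is $N^j$-solvable for no $j=1,\dots,m$.

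(b) There is $d$ such that $(c,d)$ is $K$-solvable, and $c$ is $[K\to N^j]$-solvable for no $j=1,\dots,m$.

By Lemma 2.2, (a) implies (b). Assume (b), and let $(D^0,w^0)$ be a $K$-solution for $(c,d^0)$ on a club $A$. Take $D,U,d,w$ from $J(\lambda)$. Let $(d^1,w^1)$ agree with $(d,w)$ on $U$ and with $(d^0,w^0)$ off $U$. Since $U$ splits $D$, the pair $(D\cap D^0,w^1)$ is a $K$-solution for $(c,d^1)$ on $A$.

Suppose that $(c,d^1)$ had an $N^j$-solution on a club $C$. Intersecting it with $D\restriction U$ gives an $N^j$-solution for $(c,d)$ on $U\cap C$. Then $c$ is $[K\to N^j]$-solvable, contrary to (b). So $d^1$ witnesses (a). ∎

Let $K$ be a constraint over a single colour. Call a regular uncountable $\theta$ *good* for $K$ if $K_\theta$ contains a line with domain $\theta+1$ such that, for all nonzero limit $i\le\theta$, we have $\chi_i=0$ exactly when $\mathrm{cf}\,i=\omega$. Let $\kappa(K)$ be the least $\theta$ that is not good, or $\infty$ if there is none.

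**Lemma 3.2.** *Let $\lambda\in\mathcal F$. If $\kappa(K)\ge\lambda$, then the constant colouring is $K$-solvable for every chart. If $\kappa=\kappa(K)<\lambda$, then it is not $K$-solvable for any chart in which $\{\alpha:\mathrm{cf}\,\alpha=\theta(\alpha)=\kappa\}$ is stationary.*

*Proof.* In the first case fix a line $\ell_\theta$ witnessing that $\theta$ is good, for each regular uncountable $\theta<\lambda$. Put $i(\alpha)=\omega\cdot(1+\mathrm{otp}(D^*_\alpha\cap\alpha))$, and let $w(\alpha)$ be the letter of $\ell_{\theta(\alpha)}$ at $i(\alpha)$. The function $i$ maps $D^*_\alpha$ increasingly and continuously into $\theta(\alpha)+1$, and $\mathrm{cf}\,i(\alpha)=\mathrm{cf}\,\alpha$. So the line at $\alpha$ is a subline of $\ell_{\theta(\alpha)}$, and $(D^*,w)$ is a solution.

In the second case, a solution on a club would be defined at some $\alpha$ with $\mathrm{cf}\,\alpha=\theta(\alpha)=\kappa$. The ladder at $\alpha$ has order type $\kappa+1$, and its line would witness that $\kappa$ is good. ∎

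### Reduction to club properties

The reduction of monadic formulas to statements modulo the club filter is in substance due to Shelah [Sh75, §4]. We prove it in the form we need, which is uniform in $\lambda$.

An *$n$-word* is a nonempty well-ordered set with $n$ distinguished subsets $X_1,\dots,X_n$. Its type $\mathrm{Th}^0(u)$ is the set of formulas $X_i\subseteq X_j$ and $X_i<X_j$ that are true in it. The second formula means that each point of $X_i$ precedes each point of $X_j$. Put
$$\mathrm{Th}^{k+1}(u)=\{\mathrm{Th}^k(u,X):X\subseteq u\}.$$
The set $T_{k,n}$ of $k$-types of $n$-words is finite, and every monadic sentence is decided by $\mathrm{Th}^k$ for some $k$. We use two results of [Sh75].

* The type of an ordered sum depends only on the sequence of types of the summands (§2). So types can be added, also infinitely many at a time. We write $b\cdot\omega$ for $b+b+\cdots$.
* If $t$ colours the pairs from a limit ordinal by elements of a finite semigroup, and $t(\alpha,\beta)+t(\beta,\gamma)=t(\alpha,\gamma)$ for $\alpha<\beta<\gamma$, then $t$ has an unbounded homogeneous set (Theorem 1.1).

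A club in an ordinal of uncountable cofinality is *standard* if its nonzero isolated points have cofinality $\omega$. For instance, $\mathrm{acc}(I)$ and $\{0\}\cup\mathrm{acc}(I)$ are standard whenever $I$ is unbounded. A function $s$ with values in $T_{k,n}$ is *coherent* on a standard club $C$ if
$$\sum_{\beta\in C\cap[\gamma,\delta)}s(\beta)=s(\gamma)\qquad\text{whenever }\gamma<\delta\text{ are in }C\text{ and }\mathrm{cf}\,\delta=\omega.$$
Suppose this holds and $C'\subseteq C$ is a standard club. Grouping the summands into blocks, we see:

> $(\dagger)$ The sums of $s$ over $C$ and over $C'$, taken from a point of $C'$ to a later point of $C'$ or to the end, are equal. In particular $s$ is coherent on $C'$.

Let $a\in T_{k,n}$ and $s:\lambda\to T_{k,n}$, where $\lambda$ is regular and uncountable. We call $(a,s)$ *coherent* if $s$, with its value at $0$ changed to $a$, is coherent on some standard club containing $0$. The sum over this club is the *total* of $(a,s)$. By $(\dagger)$ it does not depend on the club.

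**Lemma 3.3.** *Let $\langle u_\gamma:\gamma\in C\rangle$ be $n$-words, where $C\subseteq\lambda$ is a club containing $0$. Let $t(\gamma,\delta)$ be the $k$-type of their sum over $C\cap[\gamma,\delta)$. There are a standard club $C'\subseteq C$ containing $0$ and a function $s$ such that $s(\gamma)=t(\gamma,\delta)$ whenever $\gamma<\delta$ are in $C'$ and $\mathrm{cf}\,\delta=\omega$. This $s$ is coherent on $C'$, and its sum over $C'$ is the type of $\sum_{\gamma\in C}u_\gamma$.*

*Proof.* Let $I\subseteq C$ be unbounded and homogeneous for $t$, with value $e$. Put $C'=\{0\}\cup\mathrm{acc}(I)$. Let $\gamma<\delta$ be in $C'$ with $\mathrm{cf}\,\delta=\omega$, and let $i$ be the first point of $I$ above $\gamma$. Then $t(\gamma,\delta)=t(\gamma,i)+e\cdot\omega$, which does not depend on $\delta$. This defines $s$. The last assertions follow because $s(\gamma)$ is the type of the block from $\gamma$ to the next point of $C'$. ∎

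**Lemma 3.4.** *For each $a$, the coherence of $(a,s)$ is a club property of $s$.*

*Proof.* We claim that $(a,s)$ is coherent exactly when there is $B\subseteq T_{k,n}$ such that $b\cdot\omega=b$ and $a+b=a$ for all $b\in B$, and almost every $\alpha$ satisfies the following.

1. $s(\alpha)+b=s(\alpha)$ for all $b\in B$.
2. If $\mathrm{cf}\,\alpha=\omega$, then $s(\alpha)\in B$.
3. If $\mathrm{cf}\,\alpha>\omega$, then $s$ is coherent on some standard club $D\subseteq\alpha\setminus\{0\}$ such that $\big(\sum_{\beta\in D\setminus\gamma}s(\beta)\big)+s(\alpha)=s(\gamma)$ for all $\gamma\in D$.

By $(\dagger)$, the club $D$ in clause 3 can be shrunk to the accumulation points of any subclub. So for fixed $B$ these clauses define a local property, and the claim implies the lemma. Below we set $s(0)=a$ and write $S(\gamma,\delta)$ for the sum of $s$ over $C\cap[\gamma,\delta)$.

Suppose that $s$ is coherent on $C\ni0$. Let $B$ be the set of values taken at unboundedly many points of $C$ of cofinality $\omega$, and let $b\in B$. If $\delta_0<\delta_1<\cdots$ are such points with value $b$, then $b=S(\delta_0,\sup_n\delta_n)=b\cdot\omega$. Given $\gamma\in C$, take such a point $\delta>\gamma$, with successor $\delta'$ in $C$. Then $s(\gamma)=S(\gamma,\delta')=s(\gamma)+b$. Clause 2 holds for all large $\alpha\in C$, and $(C\cap\alpha)\setminus\{0\}$ witnesses clause 3.

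Conversely, suppose that the clauses hold on a club $E$, and let $C=\{0\}\cup\mathrm{acc}(E)$. We show by induction on $\delta\in C$ of cofinality $\omega$ that $S(\gamma,\delta)=s(\gamma)$ for all $\gamma\in C\cap\delta$.

If $\delta\in\mathrm{acc}(C)$, choose an $\omega$-sequence of isolated points of $C$ above $\gamma$ that converges to $\delta$ and on which $s$ has a constant value $b$. Then $S(\gamma,\delta)=s(\gamma)+b\cdot\omega=s(\gamma)$.

Otherwise let $\alpha$ be the predecessor of $\delta$ in $C$. We may assume $\gamma<\alpha$. If $\mathrm{cf}\,\alpha=\omega$, then $S(\gamma,\delta)=s(\gamma)+s(\alpha)=s(\gamma)$. If $\mathrm{cf}\,\alpha>\omega$, take $D$ from clause 3, let $D'=\mathrm{acc}(C\cap D\setminus\gamma)$, and let $\gamma'=\min D'$. By induction $s$ is coherent on $C\cap\alpha$. Applying $(\dagger)$ to $D'\subseteq C\cap\alpha$ and to $D'\subseteq D$ gives $S(\gamma',\alpha)+s(\alpha)=s(\gamma')$. Since $\mathrm{cf}\,\gamma'=\omega$, we get $S(\gamma,\delta)=s(\gamma)+s(\gamma')=s(\gamma)$. ∎

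**Proposition 3.5.** *For all $a,t\in T_{k,n}$, the statement "$(a,s)$ is coherent with total $t$" is a club property of $s$.*

*Proof.* We use induction on $k$, for all $n$ simultaneously. If $k=0$, the total of a coherent pair $(a,s)$ is $a$. Indeed, a failure of $X_i\subseteq X_j$ or of $X_i<X_j$ is witnessed in a proper initial segment, and cofinally many initial segments have type $a$.

For the induction step it suffices, by Lemma 3.4, to prove the following. If $(a,s)$ is coherent with values in $T_{k+1,n}$, then $t'$ belongs to its total exactly when there is a coherent pair $(a',s')$ with values in $T_{k,n+1}$ such that
$$a'\in a,\qquad s'(\alpha)\in s(\alpha)\text{ for almost all }\alpha,\qquad(a',s')\text{ has total }t'.$$
Again put $s(0)=a$ and $s'(0)=a'$.

Given such a pair, take a standard club $C\ni0$ on which $s$ and $s'$ are coherent and $s'(\gamma)\in s(\gamma)$. For $\gamma\in C$ choose a word $u_\gamma$ of type $s(\gamma)$ and a set $X_\gamma\subseteq u_\gamma$ with $\mathrm{Th}^k(u_\gamma,X_\gamma)=s'(\gamma)$. The set $\bigcup_\gamma X_\gamma$ witnesses that $t'$ belongs to the type of $\sum_\gamma u_\gamma$, which is the total of $(a,s)$.

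Conversely, let $s$ be coherent on $C\ni0$, choose words $u_\gamma$ of type $s(\gamma)$, and let $X\subseteq\sum_\gamma u_\gamma$ realize $t'$. Lemma 3.3, applied to the words $(u_\gamma,X\cap u_\gamma)$, gives $C'$ and a coherent $s'$ with total $t'$. The block from $\gamma\in C'$ to the next point of $C'$ has $(k+1)$-type $s(\gamma)$, by coherence. Together with $X$ it has $k$-type $s'(\gamma)$. So $s'(\gamma)\in s(\gamma)$. ∎

*Proof of Theorem 1.* Force over $L$ with the Easton support iteration that uses the forcing of Proposition 2.4 at every $\lambda\in\mathcal F$ and is trivial elsewhere. By Lemma 2.5, the extension has the same cofinalities and the same class $\mathcal F$. It satisfies GCH, global square, and $J(\lambda)$ for all $\lambda\in\mathcal F$. We work in this extension. Let $\varphi$ be decided by $\mathrm{Th}^k$.

Given a regular uncountable $\lambda$, apply Lemma 3.3 to $\lambda$ regarded as a sum of one-point words. Shrink $C'$ to a standard club whose nonzero members are additively indecomposable. Then $s$ is constant on $C'$, and its value $\tau_\lambda$ is the type of almost every $\delta<\lambda$ of cofinality $\omega$. Hence:

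* $\mathrm{Th}^k(\lambda)$ is the total of the constant pair $(\tau_\lambda,\tau_\lambda)$;
* $\tau_\lambda\cdot\omega=\tau_\lambda$;
* $a+\tau_\lambda=\tau_\lambda$ whenever $a$ is the type of a nonzero ordinal below $\lambda$.

Suppose that the same $k$-types of ordinals occur below $\lambda$ and below $\lambda'$. Writing $\tau=\tau_\lambda$ and $\tau'=\tau_{\lambda'}$, we have $\tau'+\tau=\tau$ and $\tau+\tau'=\tau'$. Therefore
$$\tau=(\tau'+\tau)\cdot\omega=\tau'+(\tau+\tau')\cdot\omega=\tau'+\tau'\cdot\omega=\tau'.$$

If $\mu$ is singular, every nonzero $\beta<\mu^+$ has the type of an ordinal below $\mu$. This is also a consequence of [Ne08b], and it follows by induction on $\beta\ge\mu$. Write $\beta$ as a sum of fewer than $\mu$ smaller ordinals, and replace each summand by the least ordinal of its type. Only finitely many ordinals are used as replacements, all below $\mu$, so the new sum is below $\mu$.

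Let $\Theta^0$ be the set of infinite cardinalities of those ordinals that are least in their $k$-type. By the preceding paragraph it is a finite set of regular cardinals. The types occurring below $\lambda$, and hence $\tau_\lambda$, depend only on $\Theta^0\cap\lambda$.

For each $\tau\in T_{k,0}$ consider the statement that the constant pair $(\tau,\tau)$ is coherent and that its total satisfies $\varphi$. By Proposition 3.5 this is a club property of the constant colouring. By Proposition 3.1 it is equivalent, for $\lambda\in\mathcal F$, to a Boolean combination of solvability statements. Let $K^1,\dots,K^m$ list the constraints that occur, over all $\tau$. Put
$$\Theta_\varphi=\Theta^0\cup\big(\{\kappa(K^1),\dots,\kappa(K^m)\}\setminus\{\infty\}\big).$$

Given $\lambda\in\mathcal F$, apply Lemma 2.1 to the set of those $\kappa(K^l)$ that are below $\lambda$. For the resulting chart, Lemma 3.2 shows that the constant colouring is $K^l$-solvable exactly when $\kappa(K^l)\ge\lambda$. Thus $\Theta_\varphi\cap\lambda$ determines $\tau_\lambda$ and all the relevant solvability statements. It therefore determines whether $\lambda\models\varphi$.

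Finally, let $\lambda$ be a non-Mahlo inaccessible, or let $\lambda=\mu^+$ with $\mu$ a singular limit of singular cardinals. The finite set $\Theta_\varphi\cap\lambda$ consists of regular cardinals, so it is contained in some singular cardinal $\nu$ with $\nu^+<\lambda$. Then $\lambda$ and $\nu^+$ agree on $\varphi$. Hence no sentence defines $\lambda$. ∎

## 4. Making a cardinal definable

For an ordinal $\alpha$ let $S_1$ be the set of its points of cofinality $\omega_1$. Let $\psi$ be the monadic sentence saying:

> The cofinality of the order is greater than $\omega_1$, and for every stationary $Y\subseteq S_1$ there is $X$ such that $\mathrm{Tr}(X)\cap S_1$ is a stationary subset of $Y$.

Transporting sets along a continuous increasing cofinal map shows that the truth of $\psi$ in a limit ordinal depends only on its cofinality.

**Lemma 4.1.** *Assume GCH and global square, and let $\lambda\in\mathcal F$. If $J(\lambda)$ holds, then $\lambda\models\psi$.*

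*Proof.* Fix a chart and a stationary $Y\subseteq S_1$, and let $c$ be the characteristic function of $Y$. We take $P'$ and all alphabets to be singletons. Let $K_\theta$ consist of the lines in which every accumulation point of cofinality $\omega_1$ has colour $1$. Let $N_\theta$ consist of the lines with no accumulation point of cofinality $\omega_1$.

Apply $J(\lambda)$ to get $D$ and $U$. Since $U$ splits $D$, we have $\mathrm{Tr}(U)\cap S_1=U\cap S_1$. This set is contained in $Y$ by the choice of $K$.

Suppose that it is disjoint from a club $E$. Restricting $D\restriction U$ to $\mathrm{acc}(E)$ gives an $N$-solution on $U\cap\mathrm{acc}(E)$. So $c$ has a $[K\to N]$-solution on a club. Take $\alpha\in Y$ in this club. Inside the ladder of $\alpha$ choose a ladder with top $\alpha$ and order type $\omega_1+1$. The line along it is in $K_{\theta(\alpha)}$. By $(*)$ some subladder with top $\alpha$ carries a line of $N_{\theta(\alpha)}$. This is impossible, because $\alpha$ is an accumulation point of that subladder. Hence $X=U$ is as required. ∎

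**Lemma 4.2.** *If $\kappa\ge\omega_2$ is regular, then $\psi$ fails in $\kappa$ after one Cohen subset of $\kappa$ is added.*

*Proof.* Let $G:\kappa\to2$ be generic, and let $Y=\{\alpha\in S_1:G(\alpha)=1\}$. Given a name for a club, build a descending $\kappa$-sequence of conditions that force larger and larger ordinals into it, and at each limit stage give the value $1$ to the supremum of the previous lengths. A stage of cofinality $\omega_1$ yields a condition forcing that the club meets $Y$. So $Y$ is stationary.

Suppose that some $p\subseteq G$ forces $\mathrm{Tr}(\dot X)\cap S_1$ to be a stationary subset of $\dot Y$. For almost all $\alpha$, the condition $G\restriction\alpha$ extends $p$ and decides $\dot X\cap\alpha$. Choose such an $\alpha$ in $\mathrm{Tr}(X)\cap S_1$. The extension of $G\restriction\alpha$ by the value $0$ at $\alpha$ forces $\alpha\in(\mathrm{Tr}(\dot X)\cap S_1)\setminus\dot Y$, a contradiction. ∎

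*Proof of Theorem 2.* Use the Easton support iteration that adds one Cohen subset to each regular $\kappa$ with $\omega_2\le\kappa<\lambda$, and then forces $J(\lambda)$. By Lemma 2.5, cofinalities and GCH are preserved, and no subsets of $\kappa$ are added after stage $\kappa$. By Lemma 4.2, $\psi$ fails in every ordinal below $\lambda$. By Lemma 4.1, it holds in $\lambda$. So $\lambda$ is the least ordinal satisfying $\psi$, and it is definable. ∎

The Corollary follows from the two theorems, since the first inaccessible is not Mahlo and $\aleph_{\omega^2}$ is a limit of singular cardinals.

**Remark.** Theorem 2 makes $\aleph_{\omega+1}$ definable relative to the consistency of ZFC alone. To make it undefinable, one would have to compare it with the cardinals $\omega_n$. Each use of $[K\to N]$ increases the size of the alphabets by finitely many cardinal successors, and our forcing needs the alphabets to stay below $\lambda$. This fails for the largest cofinalities below $\omega_n$. Whether $\aleph_{\omega+1}$ can be undefinable remains open.
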